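\documentclass[11pt]{elsarticle}

\usepackage[a4paper,margin=.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\X}{\mathbb X}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\LP}{\mathcal P}
\newcommand{\TN}{\mathcal T_N}
\newcommand{\PN}{\mathcal N}
\newcommand{\tPN}{\widetilde{\mathcal N}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diver}{\operatorname{div}}

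\begin{document}
\begin{frontmatter}

\title{A Weighted Energy Proof of Global Critical $L^3$ Well-Posedness for the Stochastic Tamed Navier--Stokes Equations on $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Podder and Kumar that the stochastic tamed Navier--Stokes equations on $\R^3$, driven by $H^1$-valued multiplicative Wiener and compensated Poisson noise, have a unique global critical mild solution for every measurable initial velocity in $L^3_\sigma$.
The difference $R$ between the solution and the heat flow of the datum is constructed for all times at once.
One estimate for the scale-invariant quantity $t^{-1/2}\|R\|_2^2+t^{1/2}\|\nabla R\|_2^2$ yields the critical $L^3$ and $L^5$ bounds and all the moment bounds of the theorem.
No local $L^3$ theory, continuation argument, or stochastic calculus in $L^3$ is needed.
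We also recover continuous dependence in probability, and we remove the third-moment assumption on the jumps.
\end{abstract}

\begin{keyword}
Tamed Navier--Stokes equations \sep Jump noise \sep Critical spaces \sep Weighted energy estimates

\MSC[2020] 60H15 \sep 35R60 \sep 35Q30 \sep 76D05
\end{keyword}

\end{frontmatter}
\tableofcontents

\section{Introduction}

Taming makes the three-dimensional Navier--Stokes drift coercive in $L^2$ and in $H^1$.
A velocity in the critical space $L^3_\sigma(\R^3)$ need not lie in either space, and the projected taming term has no evident sign in an $L^3$ energy balance.
It is therefore natural to solve the equation locally in $L^3$, and to use Hilbert-space estimates afterwards to continue the solution.
We show that the first stage can be omitted.
With suitable powers of time as weights, the Hilbert-space estimates control the critical norms down to $t=0$.

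The equation under consideration is
\begin{equation}\label{eq:tnse}
\left\{
\begin{aligned}
\mathrm du&=\bigl[\nu\Delta u+F(u)\bigr]\dd t+\Sigma(t,u(t-))\dd W(t)+\int_Z\mathcal G(t,u(t-),z)\,\tPN(\mathrm dt,\mathrm dz),\\
\diver u&=0,\qquad u(0)=u_0,
\end{aligned}
\right.
\end{equation}
on $(0,\infty)\times\R^3$, where $\nu>0$, $\LP$ is the Leray projection, and
\[
F(u):=-\LP\diver(u\otimes u)-\LP\TN(u),\qquad \TN(u):=g_N(|u|^2)u .
\]
Solutions are sought in $D([0,T];L^3_\sigma)\cap L^5(0,T;L^5_\sigma)$.

\subsection{Related literature}

R\"ockner and Zhang introduced the tamed equations and solved them globally for $H^1$ data, without noise \cite{RZ1} and with Wiener noise \cite{RZ2}.
The absorption of convection by taming in the $H^1$ balance is their idea.
Brze\'zniak and Dhariwal \cite{BD} treated the whole-space problem by Fourier truncation, and Dong and Zhang \cite{DZ} allowed jumps in the periodic case.
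For the closely related Brinkman--Forchheimer equations with sufficiently strong cubic damping, Mohan \cite{Mohan} and Kinra and Mohan \cite{KM} showed that the full drift is monotone and used this to construct finite-energy solutions.

Podder and Kumar \cite{PK2} proved global well-posedness of \eqref{eq:tnse} for data in $L^p\cap L^2$, $p>3$, and obtained there an estimate for $t\|u(t)\|_{H^1}^2$.
In \cite{PK} they reached arbitrary data in $L^3_\sigma$.
This is the theorem we reprove, and theirs is the only earlier proof known to us.
It develops critical convolution estimates, a cubic It\^o estimate in $L^3$, and restart identities at stopping times, and from these a maximal local solution with a blow-up criterion.
It then shows that the remainder $R=u-e^{\nu t\Delta}u_0$ has finite energy, builds a second solution theory in $H^1$ from selected positive times, and identifies the two solutions in order to exclude blow-up.

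Several ideas that we use come from the deterministic theory.
Scale-invariant time weights go back to Fujita and Kato \cite{FK} and Kato \cite{Kato}.
That the remainder of a mild solution is more regular than its linear part was studied by Cannone and Planchon \cite{CP}.
For large $L^3$ data, Seregin and \v Sver\'ak \cite{SS} constructed weak solutions whose remainder has energy $O(t^{1/2})$, and Barker \cite{Barker} extended their construction to data controlled only through the $L^4$ norm of the heat flow.
We show that Fourier truncations form a Cauchy sequence, as Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR} do for the MHD equations.
Our uniqueness proof adapts the fractional integration argument of Fabes, Jones and Rivi\`ere \cite{FJR}.

\subsection{The theorem and its scope}

Theorem~\ref{thm:main} contains every assertion of the global theorem \cite[Theorem~2.3]{PK}, with the same uniqueness class and constants of the same form.
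It is stronger in two respects: the jump coefficient need only be square integrable in the mark variable, and the critical norm of the solution satisfies a conditional moment bound.
Proposition~\ref{prop:stability} gives continuous dependence in probability.
No result of \cite{PK} is used in the proofs.

The paper \cite{PK} also contains a local theorem under weaker hypotheses, which covers the untamed equation, and a third-moment Lipschitz estimate for stopped solutions.
These are separate results, which we neither need nor reprove.

\subsection{Proof strategy}

Write $u=h+R$ with $h(t)=e^{\nu t\Delta}u_0$, and for $t\le1$ consider
\[
Y(t)=t^{-1/2}\|R(t)\|_2^2+t^{1/2}\|\nabla R(t)\|_2^2 .
\]
This quantity is invariant under the Navier--Stokes scaling, and Sobolev's inequality gives
\[
\|R(t)\|_3^2\le CY(t),\qquad \|R(t)\|_5^5\le Ct^{-1}Y(t)^{5/2}.
\]
Both critical norms are thus controlled by $\sup Y+\int Y\dd t/t$.
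An energy estimate for $Y$ bounds exactly this expression.
The derivative of the weight $t^{-1/2}$ has the good sign and supplies the first half of $Y/t$.
The viscous term in the $L^2$ balance supplies the second half, and absorbs the derivative of a small multiple of the weight $t^{1/2}$.
The source term in the drift is $t^{-1/2}(\|h\|_4^4+t^2\|\nabla h\|_4^4)$, whose time integral is at most $C\|u_0\|_3^4$.

We prove this estimate for Fourier truncations of the equation for $R$, which converge because the drift is monotone up to a linear term.
The two coercivity bounds behind the estimate are themselves consequences of a single monotonicity inequality.

\subsection{Organization of the paper}

Section~\ref{sec:2} states the hypotheses and results and proves the monotonicity inequality.
Section~\ref{sec:3} introduces the weighted energy and the auxiliary estimates.
The remainder is constructed in Section~\ref{sec:4}.
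Section~\ref{sec:5} proves uniqueness and the main theorem, and Section~\ref{sec:6} treats continuous dependence.

\section{Setting, hypotheses, and main results}\label{sec:2}

We keep the solution concept and, as far as possible, the notation of \cite{PK}.

\subsection{Spaces and notation}

Function spaces are taken over $\R^3$, the subscript $\sigma$ indicates divergence-free fields, and $\|\cdot\|_q$ is the $L^q$ norm.
Let $E=L^3_\sigma$, $S(t)=e^{\nu t\Delta}$, $Q_T=(0,T)\times\R^3$, and $(a\otimes b)_{ij}=b_ia_j$.
With $D$ denoting c\`adl\`ag paths, put
\[
\X_T:=D([0,T];E)\cap L^5(0,T;L^5_\sigma),\qquad \|v\|_{\X_T}:=\sup_{0\le t\le T}\|v(t)\|_3+\|v\|_{L^5(Q_T)}.
\]
We use freely the boundedness of $\LP$ on $L^q$ for $1<q<\infty$, the $L^p$--$L^q$ bounds for $S(t)$ and $\nabla S(t)$, and the Sobolev inequalities
\begin{equation}\label{eq:sobolev}
\|v\|_6\le C\|\nabla v\|_2,\qquad \|v\|_3^2\le C\|v\|_2\|\nabla v\|_2,\qquad \|v\|_5^5\le C\|v\|_2^{1/2}\|\nabla v\|_2^{9/2}.
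\end{equation}

\subsection{Noise and hypotheses}

Fix a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions, with predictable $\sigma$-field $\mathscr P$.
It carries a cylindrical Wiener process $W$ on a separable Hilbert space $\U$ and an independent Poisson random measure $\PN$ with compensator $\mathrm dt\,\mu(\mathrm dz)$, where $(Z,\mathcal Z,\mu)$ is $\sigma$-finite.
The compensated measure is $\tPN$.

The two noises can be handled together.
For a separable Hilbert space $H$, let $\GG(H)$ be the Hilbert space $\mathcal L_2(\U;H)\times L^2(Z,\mu;H)$, where $\mathcal L_2$ is the Hilbert--Schmidt class.
Let $\Theta=(\Phi,\Psi)$, with $\Phi$ predictable, $\Psi$ measurable for $\mathscr P\otimes\mathcal Z$, and $\|\Theta\|_{\GG(H)}^2$ almost surely locally integrable in time.
We write
\[
M(t)=\int_0^t\Theta\dd\Xi:=\int_0^t\Phi\dd W+\int_{(0,t]\times Z}\Psi\dd\tPN .
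\]
We need only the following standard facts; see \cite{Met,PZ}.
The process $M$ is a c\`adl\`ag locally square-integrable martingale, whose jump at time $t$ is $\int_Z\Psi(t,z)\,\PN(\{t\},\mathrm dz)$.
The integral commutes with stopping and with bounded operators.
For a bounded stopping time $\theta$,
\begin{equation}\label{eq:isometry}
\E\|M(\theta)\|_H^2=\E[M]_\theta=\E\int_0^\theta\|\Theta\|_{\GG(H)}^2\dd t
\end{equation}
whenever the last term is finite, where $[M]$ is the scalar quadratic variation.
If $\int_0^T\|\Theta_n-\Theta\|_{\GG(H)}^2\dd t\to0$ in probability, then the integrals converge uniformly on $[0,T]$ in probability.
We also use It\^o's formula for $\|\cdot\|_H^2$, Davis's inequality for real martingales, and Picard's theorem for equations in $H$ with bounded Lipschitz coefficients.

\paragraph{Taming hypothesis \textup{(T)}}
The function $g_N\in C^1([0,\infty))$ satisfies
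\[
g_N(0)=0,\qquad 0\le g_N'\le C_g<\infty,\qquad c_{N,\nu}:=\sup_{r\ge0}\bigl(r/\nu-2g_N(r)\bigr)<\infty .
\]

\paragraph{Noise hypothesis \textup{(G)}}
The coefficient $\Sigma(\omega,t,v)\in\mathcal L_2(\U;H^1_\sigma)$ is strongly $\mathscr P\otimes\mathscr B(E)$-measurable, and $\mathcal G(\omega,t,v,z)\in H^1_\sigma$ is strongly $\mathscr P\otimes\mathscr B(E)\otimes\mathcal Z$-measurable.
Put $G=(\Sigma,\mathcal G)$.
For each $T$ there are deterministic constants $L_T$ and $C_T^{(1)}$ such that, for almost every $(\omega,t)\in\Omega\times[0,T]$ and all $v,v'\in E$,
\[
\|G(t,v)-G(t,v')\|_{\GG(H^1_\sigma)}\le L_T\|v-v'\|_3,\qquad \|G(t,v)\|_{\GG(H^1_\sigma)}^2\le C_T^{(1)}\bigl(1+\|v\|_3^2\bigr).
\]

Both hypotheses are in force throughout, and $u_0\in L^0(\Omega,\mathcal F_0;E)$, that is, $u_0$ is an arbitrary $\mathcal F_0$-measurable $E$-valued random variable.
Unless stated otherwise, $C$ denotes a deterministic constant depending only on $\nu$, $C_g$, $c_{N,\nu}$ and $C_T^{(1)}$.
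Constants $C_T$ and $C_{\delta,T}$ may also depend on their subscripts.

\subsection{Critical mild solutions and statement of the results}

\begin{definition}[Critical mild solutions]\label{def:solution}
Let $\tau>0$ be a bounded stopping time and $\chi_\tau=\mathds1_{(0,\tau]}$.
Let $u$ be an adapted c\`adl\`ag $E$-valued process, stopped at $\tau$, with $\int_0^\tau\|u\|_5^5\dd t<\infty$ almost surely.
We call $(u,\tau)$ a \emph{closed local solution} if the process
\begin{equation}\label{eq:mild}
\mathcal M_\tau[u](t):=S(t)u_0+\int_0^t\chi_\tau(s)S(t-s)F(u(s))\dd s+\int_0^t\chi_\tau(s)S(t-s)G(s,u(s-))\dd\Xi(s)
\end{equation}
has a c\`adl\`ag $E$-valued modification that almost surely equals $u$ on $[0,\tau]$.
The drift integral is taken in the sense of distributions.

A \emph{local solution} with lifetime $\tau_*$ is an adapted process $u$ on $[0,\tau_*)$ such that $(u(\cdot\wedge\tau_n),\tau_n)$ is a closed local solution for some bounded stopping times $\tau_n\uparrow\tau_*$ with $\tau_n<\tau_*$.
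It is \emph{maximal} if no local solution extends it to a lifetime that is larger with positive probability, and \emph{global} if $\tau_*=\infty$ almost surely.
\end{definition}

\begin{remark}[Comparison of hypotheses]
In \cite{PK} a further hypothesis \textup{(L)} is imposed, which includes bounds for $\mathcal G$ in $L^3(Z,\mu;E)$, and the stochastic integral in \eqref{eq:mild} is formed in $E$.
We form it in $H^1_\sigma\subset E$ and do not assume \textup{(L)}.
When \textup{(L)} holds, the two integrals coincide, since pairing either one with $\varphi\in L^{3/2}$ gives the same real stochastic integral.
The solutions of Definition~\ref{def:solution} are then exactly those of \cite{PK}.
\end{remark}

For a global solution $u$, set $h(t)=S(t)u_0$ and $R=u-h$.
For $0<\delta<T$, define
\begin{align*}
\mathcal E_R(T)&:=\sup_{0\le t\le T}\|R\|_2^2+\int_0^T\bigl(\nu\|\nabla R\|_2^2+\nu^{-1}\|R\|_4^4\bigr)\dd t,\\
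\mathcal H_{\delta,T}&:=\sup_{\delta\le t\le T}\|R\|_{H^1}^2+\int_\delta^T\Bigl(\nu\|\nabla R\|_2^2+\frac\nu2\|\Delta R\|_2^2+\frac1{8\nu}\|R\|_4^4+\frac1{8\nu}\bigl\||u||\nabla R|\bigr\|_2^2\Bigr)\dd t .
\end{align*}

\begin{theorem}[Global well-posedness in the critical class]\label{thm:main}
Assume \textup{(T)} and \textup{(G)}, and let $u_0\in L^0(\Omega,\mathcal F_0;E)$.
Then \eqref{eq:tnse} has a global solution $u$ on the given stochastic basis, and every closed local solution $(v,\tau)$ almost surely equals $u$ on $[0,\tau]$.
In particular, $u$ is the only maximal solution, and $\P(\tau_*=\infty)=1$.
It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Almost surely, for all $0<\delta<T<\infty$, we have $u\in\X_T$, $\mathcal H_{\delta,T}<\infty$, and
\begin{gather*}
R\in D([0,T];L^2_\sigma)\cap L^2(0,T;H^1_\sigma)\cap L^4(0,T;L^4_\sigma),\\
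R\in D([\delta,T];H^1_\sigma)\cap L^2(\delta,T;H^2_\sigma).
\end{gather*}
Moreover, $u(0)=u_0$, $R(0)=0$, and $\|u(t)-u_0\|_3+\|R(t)\|_2\to0$ as $t\downarrow0$.

\item Almost surely, for all $t>0$,
\[
u(t)-u(t-)=R(t)-R(t-)=\int_Z\mathcal G(t,u(t-),z)\,\PN(\{t\},\mathrm dz),
\]
where the jump of $u$ is taken in $E$ and that of $R$ in $H^1_\sigma$.

\item If $K\ge1$, $A\in\mathcal F_0$, and $\|u_0\|_3\le K$ almost surely on $A$, then
\begin{align*}
\E[\mathds1_A\mathcal E_R(T)]&\le Ce^{CT}\bigl[T(1+K^2)+T^{1/2}K^4\bigr]\P(A),\\
\E[\mathds1_A\mathcal H_{\delta,T}]&\le C_{\delta,T}(1+K^4)\P(A).
\end{align*}

\item If $\E\|u_0\|_3^3<\infty$, then
\[
\E\bigl[\mathcal E_R(T)^{3/4}+\|u\|_{L^4(Q_T)}^3\bigr]\le C_T\bigl(1+\E\|u_0\|_3^3\bigr),\qquad
\E\bigl[\mathcal H_{\delta,T}^{3/4}\bigr]\le C_{\delta,T}\bigl(1+\E\|u_0\|_3^3\bigr).
\]

\item The critical norm satisfies $\E\bigl[\|u\|_{\X_T}^2\mid\mathcal F_0\bigr]\le C_T(1+\|u_0\|_3^4)$.
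\end{enumerate}
\end{theorem}

\begin{proposition}[Continuous dependence]\label{prop:stability}
Let $u^n$ and $u$ be the solutions of Theorem~\ref{thm:main} with data $u_0^n$ and $u_0$, for the same coefficients and noises.
If $\|u_0^n-u_0\|_3\to0$ in probability, then $\|u^n-u\|_{\X_T}\to0$ in probability for every $T>0$.
\end{proposition}

\subsection{Monotonicity of the tamed drift}

For $u\in L^4_\sigma$, the distribution $F(u)$ belongs to $H^{-1}$, and
\[
\langle F(u),\varphi\rangle=\int_{\R^3}\bigl((u\otimes u):\nabla\varphi-\TN(u)\cdot\varphi\bigr)\dd x,\qquad \varphi\in H^1_\sigma .
\]
Given $u,u'$, let $m=(u+u')/2$ and $U^2=(|u|^2+|u'|^2)/2$, so that $|m|\le U$ and $|u-u'|\le2U$.
As in \cite{PK}, we symmetrize the taming difference.
Since $|u|^2-|u'|^2=2m\cdot(u-u')$, the mean value theorem gives, pointwise,
\begin{equation}\label{eq:tame-diff}
\TN(u)-\TN(u')=\bar g\,(u-u')+2\gamma\,\bigl(m\cdot(u-u')\bigr)m,
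\end{equation}
where $0\le\gamma\le C_g$ and $\bar g$ is the mean of $g_N(|u|^2)$ and $g_N(|u'|^2)$.
By (T),
\begin{equation}\label{eq:gbar}
0\le\bar g\le C_gU^2,\qquad 2\bar g\ge U^2/\nu-c_{N,\nu},\qquad |\TN(u)-\TN(u')|\le3C_gU^2|u-u'| .
\end{equation}
H\"older's inequality and the embedding $H^1\subset L^4$ now give
\begin{equation}\label{eq:F-lip}
\|F(u)-F(u')\|_{H^{-1}}\le C(1+\|u\|_4+\|u'\|_4)^2\|u-u'\|_4 .
\end{equation}
If $u\in E\cap W^{1,4}$, then $|u|^2\in H^1$ and $\|\TN(u)\|_2\le C_g\|u\|_3\||u|^2\|_6$.
Hence, by \eqref{eq:sobolev},
\begin{equation}\label{eq:F-L2}
\|F(u)\|_2\le C(1+\|u\|_3)\bigl\||u||\nabla u|\bigr\|_2 .
\end{equation}

The next lemma extends the monotonicity inequality of \cite{Mohan,KM} to two different background fields.
Variants of its consequences \eqref{eq:coer0} and \eqref{eq:coer1} are obtained in \cite{PK} by separate computations.
Throughout, $\kappa:=\min\{\nu/16,1/(48\nu)\}<1$.

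\begin{lemma}[Shifted monotonicity]\label{lem:mono}
Let $h,h'\in L^4_\sigma$ and $v,v'\in H^1_\sigma$.
Put $u=h+v$, $u'=h'+v'$, $w=v-v'$ and $k=h-h'$.
Then
\begin{equation}\label{eq:mono}
2\langle\nu\Delta w+F(u)-F(u'),w\rangle+4\kappa\bigl(\|\nabla w\|_2^2+\|U(u-u')\|_2^2\bigr)\le c_{N,\nu}\|w\|_2^2+C\|Uk\|_2^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:coer0}
2\langle\nu\Delta v+F(u),v\rangle+\kappa\bigl(\|\nabla v\|_2^2+\|u\|_4^4\bigr)\le c_{N,\nu}\|v\|_2^2+C\|h\|_4^4 ,
\end{equation}
and, if $v\in H^3$ and $h\in W^{1,4}$,
\begin{equation}\label{eq:coer1}
2\langle\nu\Delta v+F(u),-\Delta v\rangle+\kappa\bigl(\|\Delta v\|_2^2+\bigl\||u||\nabla u|\bigr\|_2^2\bigr)\le c_{N,\nu}\|\nabla v\|_2^2+C\|u\|_4^2\|\nabla h\|_4^2 .
\end{equation}
\end{lemma}

\begin{proof}
Set $p=\|\nabla w\|_2$, $q=\|Uw\|_2$ and $r=\|Uk\|_2$.
We have
\[
u\otimes u-u'\otimes u'=m\otimes(w+k)+(w+k)\otimes m .
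\]
Since $m\in L^4_\sigma$, the integral of $(m\otimes w):\nabla w=\frac12m\cdot\nabla|w|^2$ vanishes, first for $w\in C_c^\infty$ and then for $w\in H^1$ by density.
The other three terms give
\[
2\int(u\otimes u-u'\otimes u'):\nabla w\dd x\le2pq+4pr .
\]
By \eqref{eq:tame-diff} and \eqref{eq:gbar}, after dropping the nonnegative term $2\gamma(m\cdot w)^2$,
\[
2\int\bigl(\TN(u)-\TN(u')\bigr)\cdot w\dd x\ge q^2/\nu-c_{N,\nu}\|w\|_2^2-6C_gqr .
\]
As $2pq\le\frac{3\nu}2p^2+\frac2{3\nu}q^2$, the first term in \eqref{eq:mono} is at most
\[
-\frac\nu2p^2-\frac{q^2}{3\nu}+(4p+6C_gq)r+c_{N,\nu}\|w\|_2^2\le-\frac\nu4p^2-\frac{q^2}{6\nu}+Cr^2+c_{N,\nu}\|w\|_2^2 .
\]
Together with $\|U(u-u')\|_2^2\le2q^2+2r^2$, this proves \eqref{eq:mono}.

For \eqref{eq:coer0}, take $h'=v'=0$.
Then $U^2=|u|^2/2$, and $C\|Uh\|_2^2\le\kappa\|u\|_4^4+C\|h\|_4^4$.

For \eqref{eq:coer1}, let $h'$ and $v'$ be the translates of $h$ and $v$ by $\varepsilon e_j$, divide \eqref{eq:mono} by $\varepsilon^2$, and let $\varepsilon\to0$.
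Since $F$ commutes with translations, the first term tends to $2\langle\nu\Delta v+F(u),-\partial_j^2v\rangle$.
The other terms converge because $U\to|u|$ in $L^4$, while the difference quotients of $h$ converge in $L^4$ and those of $v$ in $H^1$.
Sum over $j$ and use $\||u||\nabla h|\|_2\le\|u\|_4\|\nabla h\|_4$.
\end{proof}

\section{The weighted energy and auxiliary estimates}\label{sec:3}

This section defines the functional that we shall estimate, shows that it controls the critical norms, and bounds its source term.
From now on $h(t)=S(t)u_0$, which lies in $E\cap W^{1,4}$ for $t>0$.

Let $\rho(t):=\min\{1,\sqrt t\}$.
For $t>0$, $v\in L^2_\sigma$ and $u=h(t)+v$, define
\begin{align*}
Y(t,v)&:=\rho^{-1}\|v\|_2^2+\rho\|\nabla v\|_2^2,\\
\D(t,v)&:=\rho^{-2}Y(t,v)+\rho^{-1}\|u\|_4^4+\rho\|\Delta v\|_2^2+\rho\bigl\||u||\nabla u|\bigr\|_2^2,
\end{align*}
with $Y=\infty$ if $v\notin H^1$ and $\D=\infty$ if $v\notin H^2$.
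For a path $v$ with $v(0)=0$, put
\[
\Y_T(v):=\sup_{0<t\le T}Y(t,v(t))+\int_0^T\D(t,v(t))\dd t .
\]
The source term will be
\[
\beta(t):=\rho^{-1}\bigl(1+\|u_0\|_3^2+\|h(t)\|_4^4+\rho^4\|\nabla h(t)\|_4^4\bigr),\qquad \B_T(u_0):=\int_0^T\beta(t)\dd t .
\]

\begin{lemma}[Control of the critical norms]\label{lem:critical}
We have $\|v\|_3^2\le CY(t,v)$ and $\|v\|_5^5\le C\rho^{-2}Y(t,v)^{5/2}$.
Consequently, a path with $v(0)=0$ satisfies $\|v\|_{\X_T}^2\le C\Y_T(v)$.
\end{lemma}

\begin{proof}
Insert $\|v\|_2^2\le\rho Y$ and $\|\nabla v\|_2^2\le Y/\rho$ into \eqref{eq:sobolev}.
For a path this gives $\int_0^T\|v\|_5^5\dd t\le C(\sup Y)^{3/2}\int_0^T\D\dd t\le C\Y_T(v)^{5/2}$.
\end{proof}

The bound $\|h(t)\|_4\le Ct^{-1/8}\|u_0\|_3$ only gives $\beta(t)=O(1/t)$.
The integrability of $\beta$ reflects the classical embedding $L^3\subset\dot B^{-1/4}_{4,4}$.
We prove it by Hedberg's splitting argument \cite{Hedberg}.

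\begin{lemma}[Weighted bounds for the heat flow]\label{lem:heat}
For every $u_0\in E$,
\begin{equation}\label{eq:heat}
\int_0^\infty t^{-1/2}\bigl(\|h\|_4^4+t^2\|\nabla h\|_4^4\bigr)\dd t\le C\|u_0\|_3^4,\qquad \|h\|_{\X_T}\le C\|u_0\|_3 .
\end{equation}
The function $\B_T$ is continuous on $E$, and
\begin{equation}\label{eq:B}
\B_T(u_0)\le C(1+T)^{1/2}\bigl[T^{1/2}(1+\|u_0\|_3^2)+\|u_0\|_3^4\bigr],\qquad \lim_{T\downarrow0}\B_T(u_0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\|u_0\|_3$, which we may assume positive, and let $u_0^*$ be the Hardy--Littlewood maximal function of $|u_0|$.
Then $\|u_0^*\|_3\le CK$ \cite[Chapter~I]{Stein}.
The kernels of $S(t)$ and $\sqrt t\,\nabla S(t)$ are bounded by $Ct^{-3/2}e^{-|x|^2/(8\nu t)}$.
This function is radially decreasing, with $L^1$ norm $C$ and $L^{3/2}$ norm $Ct^{-1/2}$.
Therefore
\[
\eta(t,x):=|h(t,x)|+\sqrt t\,|\nabla h(t,x)|\le C\min\{u_0^*(x),Kt^{-1/2}\}.
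\]
For $p=4,5$, splitting the time integral at $t=(K/u_0^*(x))^2$ gives
\[
\int_0^\infty t^{(p-5)/2}\eta(t,x)^p\dd t\le CK^{p-3}u_0^*(x)^3 .
\]
Integration in $x$, together with $\|h(t)\|_3\le K$, proves \eqref{eq:heat}.
On $(0,T]$ we have $(1+T)^{-1/2}\sqrt t\le\rho\le\sqrt t$, so $\beta$ is integrable and \eqref{eq:B} holds.
Finally, the two terms of $\B_T$ involving $h$ are fourth powers of bounded seminorms on $E$, which gives continuity.
\end{proof}

All our energy estimates pass through the following standard form of Gronwall's lemma.
Its second conclusion uses Lenglart's stopping argument \cite{Lenglart}.

\begin{lemma}[Stochastic Gronwall inequality]\label{lem:gronwall}
Let $0\le s<T$, and let $\theta$ be a stopping time with values in $[s,T]$.
Let $x$ be an adapted c\`adl\`ag process in a separable Hilbert space $H$, with $\mathrm dx=f\dd t+\Theta\dd\Xi$ on $[s,\theta]$ and $f$ almost surely Bochner integrable.
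Suppose that
\begin{equation}\label{eq:gr-hyp}
2(f,x)_H+2\|\Theta\|_{\GG(H)}^2+\ell\le a\|x\|_H^2+b\qquad\text{a.e. on }(s,\theta),
\end{equation}
where $a\ge0$ is deterministic and integrable, $\ell,b\ge0$ are progressively measurable, and $b$ is almost surely integrable.
Put
\[
X:=\sup_{s\le t\le\theta}\|x(t)\|_H^2+\int_s^\theta\ell\dd t,\qquad B:=\|x(s)\|_H^2+\int_s^\theta b\dd t .
\]
Then, with $\Lambda=C_0\exp(C_0\int_s^Ta\dd t)$ for an absolute constant $C_0$, and for all $\varepsilon,\eta>0$,
\begin{equation}\label{eq:gr}
\E[X\mid\mathcal F_0]\le\Lambda\,\E[B\mid\mathcal F_0],\qquad \P(X>\varepsilon)\le\Lambda\eta/\varepsilon+\P(B\ge\eta).
\end{equation}
In particular, along any family with $\Lambda$ bounded, $X\to0$ in probability if $B\to0$ in probability.
\end{lemma}

\begin{proof}
We first prove $\E X\le\Lambda\E B$, assuming $\E B<\infty$.
By stopping and monotone convergence, we may suppose that $\|x(t-)\|$ for $s<t\le\theta$, and $\int_s^\theta\|\Theta\|^2\dd t$, are bounded by a constant.
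Let $M=\int_s^\cdot\Theta\dd\Xi$ and $M'=2\int_s^\cdot(x(r-),\mathrm dM(r))$, both stopped at $\theta$.
These are square-integrable martingales.
It\^o's formula and \eqref{eq:gr-hyp} give, for $s\le t\le\theta$,
\begin{equation}\label{eq:ito}
\|x(t)\|^2+\int_s^t\bigl(\ell+2\|\Theta\|^2\bigr)\dd r\le B+\int_s^ta\|x\|^2\dd r+M'(t)+[M]_t .
\end{equation}
Let $I(t)=\E B+\E\int_s^{t\wedge\theta}a\|x\|^2\dd r<\infty$, and let $X_t$ be $X$ with $t\wedge\theta$ in place of $\theta$.
Taking expectations in \eqref{eq:ito} at time $t\wedge\theta$ and using \eqref{eq:isometry}, we get $\E[M]_t\le I(t)$.
Taking suprema in \eqref{eq:ito} shows that $\E X_t<\infty$.
Since $[M']_t\le4X_t[M]_t$, Davis's inequality then gives
\[
\E X_t\le4I(t)+2\E\sup_{r\le t}|M'(r)|\le4I(t)+C(\E X_t)^{1/2}I(t)^{1/2}.
\]
Thus $\E X_t\le C_0I(t)\le C_0\E B+C_0\int_s^ta(r)\E X_r\dd r$, and Gronwall's lemma yields $\E X\le\Lambda\E B$.

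Applying this bound to $\mathds1_Ax$ for $A\in\mathcal F_0$ proves the first inequality in \eqref{eq:gr}.
For the second, apply it to $\mathds1_{\{\|x(s)\|^2<\eta\}}x$, stopped when $\|x(s)\|^2+\int_s^tb\dd r$ reaches $\eta$.
The new $B$ is at most $\eta$, and $X$ is unchanged on $\{B<\eta\}$.
Markov's inequality finishes the proof.
\end{proof}

\section{Global construction of the remainder}\label{sec:4}

We solve a truncated equation for $R$, bound its weighted energy, and pass to the limit by monotonicity.
Let $P_n$ be the Fourier multiplier $\mathds1_{\{|\xi|\le n\}}$, and let $H_n=P_nL^2_\sigma$.
All Sobolev norms are equivalent on $H_n$, and
\begin{equation}\label{eq:tail}
\|(P_m-P_n)\varphi\|_2\le n^{-1}\|\nabla\varphi\|_2,\qquad m>n .
\end{equation}
To stay away from the singularities of $h$ and of the weight, we start the $n$th equation at time $1/n$.
Thus $R_n=0$ on $[0,1/n]$, $u_n=h+R_n$, and
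\begin{equation}\label{eq:approx}
\mathrm dR_n=P_n\bigl[\nu\Delta R_n+F(u_n)\bigr]\dd t+P_nG(t,u_n(t-))\dd\Xi,\qquad t>1/n .
\end{equation}
In time integrals we do not distinguish a c\`adl\`ag process from its left limits.

\begin{proposition}[Uniform weighted energy estimate]\label{prop:energy}
Equation \eqref{eq:approx} has a global adapted c\`adl\`ag solution in $H_n$.
For all $n$ and $T$,
\begin{equation}\label{eq:main-n}
\E[\Y_T(R_n)\mid\mathcal F_0]\le Ce^{CT}\B_T(u_0).
\end{equation}
\end{proposition}

\begin{proof}
On $(0,1/n]$ we have $Y(t,0)=0$ and $\D(t,0)\le2\beta(t)$, so only times after $1/n$ matter, and we take $T>1/n$.
At such times $\|h(t)\|_4\le Cn^{1/8}\|u_0\|_3$.
Multiply both coefficients of \eqref{eq:approx} by a Lipschitz function of $\|u_0\|_3+\|R_n(t-)\|_2$ that equals one on $[0,j]$ and zero on $[j+1,\infty)$.
By \eqref{eq:F-lip} and (G), they become bounded and Lipschitz on $H_n$, with deterministic constants on each bounded time interval.
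Picard's theorem therefore gives consistent solutions of \eqref{eq:approx} up to and including the times
\[
\theta_j:=\inf\{t\ge1/n:\|u_0\|_3+\|R_n(t)\|_2\ge j\}.
\]

We apply Lemma~\ref{lem:gronwall} on $[1/n,T\wedge\theta_j]$, in the space $L^2\times L^2$, to
\[
x:=\bigl(\rho^{-1/2}R_n,\ (\kappa\rho)^{1/2}\nabla R_n\bigr),\qquad \kappa Y(t,R_n)\le\|x\|^2\le Y(t,R_n).
\]
Write $v=R_n$, $u=u_n$ and $\mathcal A=\nu\Delta v+F(u)$.
The projection $P_n$ disappears in pairings with $v$ and $\Delta v$, so the drift $f$ of $x$ satisfies
\[
2(f,x)=(\rho^{-1})'\|v\|_2^2+\kappa\rho'\|\nabla v\|_2^2+2\rho^{-1}\langle\mathcal A,v\rangle+2\kappa\rho\langle\mathcal A,-\Delta v\rangle .
\]
For $t\ne1$ we have $(\rho^{-1})'\le\frac12(\rho^{-1}-\rho^{-3})$ and $\rho'\le\frac12\rho^{-1}$.
Hence \eqref{eq:coer0} and \eqref{eq:coer1} give
\begin{multline*}
2(f,x)+\frac{\|v\|_2^2}{2\rho^3}+\frac{\kappa}{2\rho}\|\nabla v\|_2^2+\frac\kappa\rho\|u\|_4^4+\kappa^2\rho\bigl(\|\Delta v\|_2^2+\bigl\||u||\nabla u|\bigr\|_2^2\bigr)\\
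\le\bigl(c_{N,\nu}+\tfrac12\bigr)\|x\|^2+C\rho^{-1}\|h\|_4^4+C\rho\|u\|_4^2\|\nabla h\|_4^2 .
\end{multline*}
The last term is at most $\frac\kappa{2\rho}\|u\|_4^4+C\rho^3\|\nabla h\|_4^4$.
By (G) and Lemma~\ref{lem:critical}, the noise coefficient $\Theta$ of $x$ satisfies
\[
\|\Theta\|^2\le\rho^{-1}C_T^{(1)}(1+\|u\|_3^2)\le C\rho^{-1}\bigl(1+\|u_0\|_3^2+\|x\|^2\bigr).
\]
Altogether,
\[
2(f,x)+2\|\Theta\|^2+\tfrac12\kappa^2\D(t,R_n)\le C\rho^{-1}\|x\|^2+C\beta .
\]
Here $x(1/n)=0$, $\int_0^T\rho^{-1}\dd t\le2+T$, and $\beta$ is $\mathcal F_0$-measurable.
Lemma~\ref{lem:gronwall} gives \eqref{eq:main-n} with $\Y_{T\wedge\theta_j}$ in place of $\Y_T$.

In particular, $\Y_{T\wedge\theta_j}(R_n)$ is bounded in probability, uniformly in $j$.
On $\{\theta_j\le T\}$ we have $j\le\|u_0\|_3+\Y_{T\wedge\theta_j}(R_n)^{1/2}$, so $\P(\theta_j\le T)\to0$.
The solution is therefore global, and \eqref{eq:main-n} follows by monotone convergence.
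\end{proof}

The same estimate makes the truncation error small, so the limit can be taken without a compactness argument.

\begin{proposition}[The global remainder]\label{prop:remainder}
There is an adapted process $R$ with $R(0)=0$, c\`adl\`ag in $L^2_\sigma$ and in $E$ on $[0,\infty)$ and in $H^1_\sigma$ on $(0,\infty)$, such that
\begin{equation}\label{eq:main}
\E[\Y_T(R)\mid\mathcal F_0]\le Ce^{CT}\B_T(u_0),\qquad T>0 .
\end{equation}
With $u=h+R$, almost surely for all $t\ge0$,
\begin{equation}\label{eq:strong}
R(t)=\int_0^t\bigl[\nu\Delta R+F(u)\bigr]\dd s+\int_0^tG(s,u(s-))\dd\Xi(s).
\end{equation}
Both $\Delta R$ and $F(u)$ belong almost surely to $L^1(0,T;L^2)\cap L^2(\delta,T;L^2)$ for all $0<\delta<T$.
\end{proposition}

\begin{proof}
\emph{Step 1: Convergence.}
In this step constants may also depend on $L_T$.
Let $m>n>1/T$ and $w=R_m-R_n$.
On $[1/n,T]$ we have $\mathrm dw=f\dd t+\Theta\dd\Xi$ in $L^2_\sigma$, where
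\begin{align*}
f&=P_m\bigl[\nu\Delta w+F(u_m)-F(u_n)\bigr]+(P_m-P_n)F(u_n),\\
\Theta&=P_m\bigl[G(t,u_m(t-))-G(t,u_n(t-))\bigr]+(P_m-P_n)G(t,u_n(t-)).
\end{align*}
Use \eqref{eq:mono} with $k=0$, noting that $4U^2\ge|w|^2$, and use \eqref{eq:tail} for the two error terms.
This gives
\begin{align*}
2(f,w)+\kappa\bigl(\|\nabla w\|_2^2+\|w\|_4^4\bigr)&\le c_{N,\nu}\|w\|_2^2+2n^{-1}\|F(u_n)\|_2\|\nabla w\|_2,\\
\|\Theta\|^2&\le C\|w\|_2\|\nabla w\|_2+Cn^{-2}(1+\|u_n\|_3^2).
\end{align*}
Since $\rho\ge1/n$ on $[1/n,T]$, \eqref{eq:F-L2} yields $\|F(u_n)\|_2^2\le Cn(1+\|u_n\|_3^2)\D(t,R_n)$.
By Young's inequality, \eqref{eq:gr-hyp} holds with
\[
\ell=\tfrac\kappa2\bigl(\|\nabla w\|_2^2+\|w\|_4^4\bigr),\qquad a=C,\qquad b=Cn^{-1}(1+\|u_n\|_3^2)\bigl(1+\D(t,R_n)\bigr).
\]
By Lemma~\ref{lem:critical},
\[
\int_{1/n}^Tb\dd t\le Cn^{-1}\bigl(1+\|u_0\|_3^2+\Y_T(R_n)\bigr)\bigl(T+\Y_T(R_n)\bigr).
\]
On $[0,1/n]$ we have $w=R_m$ and $\rho\le n^{-1/2}$, so
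\[
\sup_{t\le1/n}\|w\|_2^2+\int_0^{1/n}\ell\dd t\le Cn^{-1/2}\bigl(\Y_T(R_m)+\B_T(u_0)\bigr).
\]
By \eqref{eq:main-n}, the variables $\Y_T(R_n)$ are bounded in probability.
Both right-hand sides thus tend to zero in probability as $n\to\infty$, uniformly in $m>n$.
Lemma~\ref{lem:gronwall} shows that $(R_n)$ is Cauchy in probability for the norm
\[
\sup_{t\le T}\|w(t)\|_2+\|w\|_{L^2(0,T;H^1)}+\|w\|_{L^4(Q_T)} .
\]
We pass to a subsequence that converges almost surely in this norm for every $T$.
Its limit $R$ is adapted and c\`adl\`ag in $L^2_\sigma$, and $R(0)=0$.

\emph{Step 2: The estimate and the paths in $E$.}
For each $t>0$, the functions $Y(t,\cdot)$ and $\D(t,\cdot)$ are lower semicontinuous on $L^2_\sigma$.
For $Y$ this is clear.
For $\D$, an $L^2$-convergent sequence on which $\D$ is bounded converges weakly in $H^2$ and strongly in $H^1$.
A subsequence then converges almost everywhere together with its gradients, and Fatou's lemma applies.
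Hence $\Y_T(R)\le\liminf_n\Y_T(R_n)$, and \eqref{eq:main} follows from \eqref{eq:main-n}.

In particular, $R$ is almost surely bounded in $H^1$ on compact subsets of $(0,\infty)$.
By \eqref{eq:sobolev} it is c\`adl\`ag in $E$ there.
For $T\le1$, \eqref{eq:main} holds with a single constant, and $\B_T(u_0)\to0$ as $T\downarrow0$.
Since $\Y_T(R)$ is monotone in $T$, it follows that $\Y_T(R)\to0$ almost surely.
Lemma~\ref{lem:critical} gives $\|R(t)\|_3\to0$ as $t\downarrow0$.

\emph{Step 3: The equation.}
The operators $\mathds1_{\{t>1/n\}}P_n$ are contractions on $H^{-1}$ and on $L^2$, and converge strongly to the identity for each $t>0$.
By Step~1, \eqref{eq:F-lip} and (G), the coefficients of \eqref{eq:approx}, extended by zero to $[0,1/n]$, converge almost surely to those of \eqref{eq:strong}.
The drift converges in $L^1(0,T;H^{-1})$ and the noise coefficient in $L^2(0,T;\GG(L^2_\sigma))$.
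This proves \eqref{eq:strong} in $H^{-1}$.
By \eqref{eq:F-L2},
\[
\int_0^T\rho\bigl(\|\Delta R\|_2^2+\|F(u)\|_2^2\bigr)\dd t\le C\Bigl(1+\sup_{t\le T}\|u\|_3^2\Bigr)\Y_T(R)<\infty .
\]
As $\rho^{-1}$ is integrable, the asserted integrability follows from the Cauchy--Schwarz inequality.
Thus \eqref{eq:strong} holds in $L^2_\sigma$.

\emph{Step 4: The paths in $H^1$.}
Fix $0<\delta<T$ and $m>n$, and apply Lemma~\ref{lem:gronwall} on $[\delta,T]$ to $x=\nabla(P_m-P_n)R$.
By \eqref{eq:strong} and Young's inequality, \eqref{eq:gr-hyp} holds with $a=\ell=0$ and
\[
b=(2\nu)^{-1}\|(I-P_n)F(u)\|_2^2+2\|(I-P_n)G(t,u)\|_{\GG(H^1_\sigma)}^2 .
\]
As $n\to\infty$, both $\int_\delta^Tb\dd t$ and $\|x(\delta)\|_2\le\|(I-P_n)\nabla R(\delta)\|_2$ tend to zero almost surely, by dominated convergence.
The $H^1_\sigma$-valued c\`adl\`ag processes $P_nR$ are therefore Cauchy in probability, uniformly on $[\delta,T]$.
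Their limit is $R$, which is consequently c\`adl\`ag in $H^1_\sigma$ on $[\delta,T]$.
Let $\delta\downarrow0$ and $T\uparrow\infty$ along sequences.
\end{proof}

\section{Uniqueness and global well-posedness}\label{sec:5}

It remains to compare $h+R$ with an arbitrary closed local solution, for which no energy bound is assumed.
We measure the difference in $L^2(0,T;L^3)$.
For this norm the isometry \eqref{eq:isometry} at fixed times is the only stochastic estimate required.

\begin{proposition}[Uniqueness on closed intervals]\label{prop:unique}
If $(u,\tau)$ and $(v,\tau)$ are closed local solutions with the same datum, then almost surely $u=v$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
Let $\tau\le T$, $w=u-v$ and $q=\|u\|_5+\|v\|_5$.
H\"older's inequality and \eqref{eq:gbar} give
\[
\|u\otimes u-v\otimes v\|_{15/8}\le q\|w\|_3,\qquad \|\TN(u)-\TN(v)\|_{15/11}\le Cq^2\|w\|_3 .
\]
By the heat kernel bounds,
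\begin{equation}\label{eq:kernel}
\|S(r)[F(u)-F(v)]\|_3\le C\bigl(r^{-4/5}q+r^{-3/5}q^2\bigr)\|w\|_3,\qquad r>0 .
\end{equation}
For $\varepsilon,\lambda>0$ to be chosen, define the stopping times
\[
\sigma_j:=\tau\wedge\inf\Bigl\{t\ge0:\int_0^{t\wedge\tau}\bigl(q^5+\|w\|_3^2\bigr)\dd s\ge j\varepsilon\Bigr\}.
\]
Then $\sigma_0=0$, and almost surely $\sigma_j=\tau$ for large $j$.
We show by induction that, almost surely, $w=0$ almost everywhere on $(0,\sigma_j)$.

Assume this for some $j$, and put
\[
y(t)=e^{-\lambda t}\|w(t)\|_3\,\chi_{\sigma_{j+1}}(t),\qquad q_j=q\,\mathds1_{(\sigma_j,\sigma_{j+1}]} .
\]
Then $\|y\|_{L^2(0,T)}^2\le\varepsilon$ and $\|q_j\|_{L^5(0,T)}^5\le\varepsilon$.
Subtracting the mild formulas and using \eqref{eq:kernel}, we obtain for each $t\le T$, almost surely,
\begin{equation}\label{eq:y}
y(t)\le C\sum_{i=1}^2\int_0^t(t-s)^{i/5-1}q_j(s)^iy(s)\dd s+Ce^{-\lambda t}\|J(t)\|_{H^1},
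\end{equation}
where $J(t)=\int_0^t\chi_{\sigma_{j+1}}(s)S(t-s)[G(s,u(s-))-G(s,v(s-))]\dd\Xi(s)$.
By \eqref{eq:isometry} and (G),
\[
e^{-2\lambda t}\,\E\|J(t)\|_{H^1}^2\le L_T^2\int_0^te^{-2\lambda(t-s)}\,\E y(s)^2\dd s .
\]
For $0<\alpha<1/2$, convolution with $|t|^{\alpha-1}$ maps $L^p(\R)$ boundedly into $L^2(\R)$ when $1/p=1/2+\alpha$; this is the Hardy--Littlewood--Sobolev inequality \cite[Chapter~V]{Stein}.
For $\alpha=i/5$, H\"older's inequality gives $\|q_j^iy\|_{L^p}\le\varepsilon^{i/5}\|y\|_{L^2}$.
Squaring \eqref{eq:y}, taking expectations and integrating in $t$, we find
\[
\E\|y\|_{L^2(0,T)}^2\le C\bigl(\varepsilon^{2/5}+\varepsilon^{4/5}+L_T^2/\lambda\bigr)\E\|y\|_{L^2(0,T)}^2 .
\]
Choose $\varepsilon$ small and $\lambda$ large, independently of $j$, so that the factor is less than one.
Then $y=0$ almost everywhere, which completes the induction.

The integrands in $\mathcal M_\tau[u]$ and $\mathcal M_\tau[v]$ now agree almost everywhere, so $\mathcal M_\tau[u](t)=\mathcal M_\tau[v](t)$ almost surely for each $t$.
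Their c\`adl\`ag modifications are therefore indistinguishable.
Hence $u=v$ on all of $[0,\tau]$, including the endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be given by Proposition~\ref{prop:remainder}, and let $u=h+R$.

\emph{Step 1: Regularity and moments.}
We have $\|R\|_2^2\le\rho Y$ and $\|\nabla R\|_2^2+\|R\|_4^4\le C\rho(\D+\beta)$, and $\rho\le T^{1/2}$ on $(0,T]$.
Hence
\begin{equation}\label{eq:ER}
\mathcal E_R(T)+\|u\|_{L^4(Q_T)}^4\le CT^{1/2}\bigl(\Y_T(R)+\B_T(u_0)\bigr).
\end{equation}
On $[\delta,T]$ we have $\rho(\delta)\le\rho\le1$, and
$\||u||\nabla R|\|_2^2\le2\||u||\nabla u|\|_2^2+\|u\|_4^4+\|\nabla h\|_4^4$.
This gives the first of the following bounds, and Lemmas~\ref{lem:critical} and~\ref{lem:heat} give the second:
\begin{equation}\label{eq:HX}
\mathcal H_{\delta,T}\le C_{\delta,T}\bigl(\Y_T(R)+\B_T(u_0)\bigr),\qquad \|u\|_{\X_T}^2\le C\bigl(\Y_T(R)+\|u_0\|_3^2\bigr).
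\end{equation}
Almost surely $\Y_T(R)$ is finite for every integer $T$, and hence for every $T$.
With the path regularity in Proposition~\ref{prop:remainder}, this proves (i).
Assertion (ii) follows from \eqref{eq:strong}, because the time integral there is continuous, $h$ is continuous in $E$, and the left limits of $R$ in $L^2$, $E$ and $H^1$ coincide.

By \eqref{eq:main} and \eqref{eq:B},
\[
\E\bigl[\Y_T(R)+\B_T(u_0)\mid\mathcal F_0\bigr]\le Ce^{CT}\bigl[T^{1/2}(1+\|u_0\|_3^2)+\|u_0\|_3^4\bigr].
\]
Inserting this into \eqref{eq:ER} and \eqref{eq:HX} proves (iii) and (v).
It also proves (iv), by the conditional Jensen inequality $\E[X^{3/4}]\le\E\bigl[(\E[X\mid\mathcal F_0])^{3/4}\bigr]$ for $X\ge0$.

\emph{Step 2: The mild formula.}
Fix $t>0$.
For $\varphi\in\bigcup_nH_n$, the map $r\mapsto S(t-r)\varphi$ is continuously differentiable in $L^2$ on $[0,t]$.
Apply the product rule to $(R(r),S(t-r)\varphi)$, using \eqref{eq:strong}, and let $\varphi$ range over a countable dense set.
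The viscous terms cancel, so that almost surely, for all $r\in[0,t]$,
\[
S(t-r)R(r)=\int_0^rS(t-s)F(u(s))\dd s+\int_0^rS(t-s)G(s,u(s-))\dd\Xi(s).
\]
Let $\tau>0$ be a bounded stopping time.
Taking $r=t\wedge\tau$ and adding $S(t)u_0$ gives
\[
\mathcal M_\tau[u(\cdot\wedge\tau)](t)=S(t-t\wedge\tau)\,u(t\wedge\tau)\qquad\text{almost surely}.
\]
The right-hand side is c\`adl\`ag in $E$ and equals $u(t)$ for $t\le\tau$.
Thus $(u(\cdot\wedge\tau),\tau)$ is a closed local solution for every such $\tau$.
The choice $\tau_n=n$ shows that $u$ is a global solution.

\emph{Step 3: Uniqueness.}
If $(v,\tau)$ is any closed local solution, Step~2 and Proposition~\ref{prop:unique} give $v=u$ on $[0,\tau]$.
Every local solution is therefore a restriction of $u$.
A maximal one must have $\tau_*=\infty$ almost surely, since otherwise $u$ would extend it.
\end{proof}

\section{Stability}\label{sec:6}

Monotonicity gives stability of the remainder in $L^2$, and the weighted estimate upgrades this to the critical norm.

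\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Constants may now depend on $T$ and $L_T$.
Let $h^n=S(\cdot)u_0^n$, $R^n=u^n-h^n$, $k=h^n-h$ and $w=R^n-R$.
By Lemma~\ref{lem:heat},
\[
\|k\|_{\X_T}+\|k\|_{L^4(Q_T)}\le C\|u_0^n-u_0\|_3,
\]
so it suffices to show that $\|w\|_{\X_T}\to0$ in probability.
By \eqref{eq:main} and \eqref{eq:B}, the variables $\Y_T(R^n)$, formed with $h^n$, are bounded in probability.

Subtract the two equations \eqref{eq:strong}.
By \eqref{eq:mono}, (G) and \eqref{eq:sobolev}, the process $w$ satisfies \eqref{eq:gr-hyp} in $L^2_\sigma$ on $[0,T]$, with $\ell=0$, $a=C$ and
\[
b=C\bigl(\|u^n\|_4^2+\|u\|_4^2\bigr)\|k\|_4^2+C\|k\|_3^2 .
\]
The Cauchy--Schwarz inequality gives
\[
\int_0^Tb\dd t\le C\bigl(1+\Y_T(R^n)+\Y_T(R)\bigr)^{1/2}\|u_0^n-u_0\|_3^2 .
\]
Since $w(0)=0$, Lemma~\ref{lem:gronwall} shows that $\sup_{t\le T}\|w\|_2\to0$ in probability.

Fix $0<\delta<T$.
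By \eqref{eq:sobolev}, $\|w\|_3+\|w\|_5\le C\|w\|_2^{1/10}\|w\|_{H^1}^{9/10}$, and $\sup_{[\delta,T]}\|w\|_{H^1}$ is bounded in probability.
So both critical norms of $w$ over $[\delta,T]$ tend to zero in probability.
On $[0,\delta]$, Lemma~\ref{lem:critical}, \eqref{eq:main} and the conditional Markov inequality give
\[
\P\bigl(\|w\|_{\X_\delta}>\varepsilon\bigr)\le\E\min\bigl\{1,C\varepsilon^{-2}\bigl(\B_\delta(u_0^n)+\B_\delta(u_0)\bigr)\bigr\},
\]
with $C$ independent of $\delta$.
Since $\B_\delta$ is continuous on $E$, we conclude that
\[
\limsup_{n\to\infty}\P\bigl(\|w\|_{\X_T}>2\varepsilon\bigr)\le\E\min\bigl\{1,2C\varepsilon^{-2}\B_\delta(u_0)\bigr\}.
\]
By \eqref{eq:B} and dominated convergence, the right-hand side tends to zero as $\delta\downarrow0$.
\end{proof}

\end{document}
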